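\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\TT}{\mathbb T}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\spinc}{\mathfrak s}
\newcommand{\SpinC}{\mathrm{spin}^c}
\newcommand{\HFa}{\widehat{\mathit{HF}}}
\newcommand{\HFRa}{\widehat{\mathit{HFR}}}
\newcommand{\CFRa}{\widehat{\mathit{CFR}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Real}{Re}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\begin{document}
\title{Real Floer homology and L-space branched covers}
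\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K\subset S^3$ be a knot all of whose cyclic branched covers are Heegaard Floer L-spaces. We prove that the Alexander polynomial of $K$ has no roots on the unit circle and that, if it has any roots at all, then one of those nearest the circle is real and positive. In particular, the Tristram-Levine signatures of $K$ vanish, and so do the correction terms of its branched covers in their preferred spin structures. This answers two questions of Issa and Turner. The proof bounds $\HFa$ of a cover of even degree from below by its real Heegaard Floer homology, whose Euler characteristic we find by cutting the cover into two exchanged halves and a universal central piece.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a rational homology $3$-sphere $Y$, the \emph{excess}
\[
e(Y)=\dim\HFa(Y)-|H_1(Y)|
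\]
is never negative, and $Y$ is an \emph{L-space} if the excess is zero. The cyclic branched covers $\Sigma_n(K)$ of knots $K\subset S^3$ have been one of the main testing grounds for the conjectural relationship between L-spaces, left-orderable groups, and taut foliations~\cite{BGW,GL}. Two kinds of behavior appear among the smallest knots: $\Sigma_n$ of the trefoil is an L-space only for $n\leq5$, while every cyclic branched cover of the figure-eight knot is an L-space.

Several classes of knots are known to behave like the trefoil. The manifold $\Sigma_n(K)$ is not an L-space for large $n$ if $K$ is quasipositive and not slice, by work of Boileau-Boyer-Gordon~\cite{BBG}; if $K$ is fibered with nonzero fractional Dehn twist coefficient~\cite{Roberts,HM}; or if $K$ is a prime satellite knot~\cite{BGH}. Lin-Ruberman-Saveliev found further obstructions, by comparing Fr\o yshov invariants with signatures~\cite{LRS}. Each of these results needs information about $K$ beyond its Seifert form.

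Knots which behave like the figure-eight are less well understood. Peters and Teragaito found two-bridge examples~\cite{Peters,Teragaito}, and Issa-Turner added the pretzel knots $P(3,-3,-2k-1)$~\cite{IT}. Issa-Turner noticed that these knots share four properties, and asked whether any of the four hold for knots with only L-space branched covers in general~\cite[Section 1]{IT}:
\begin{enumerate}
\item[(P1)] All roots of the Alexander polynomial $\Delta_K$ are real and positive.
\item[(P2)] The Tristram-Levine signature function $\sigma_\omega(K)$ is identically zero.
\item[(P3)] For every $n\geq2$, the correction term $d(\Sigma_n(K),\spinc_n)$ is zero, where $\spinc_n$ is the spin structure specified in~\cite{LRS}.
\item[(P4)] The knot group is bi-orderable.
\end{enumerate}

Our aim is to prove that (P2) and (P3) always hold, along with a part of (P1). If $\Delta_K$ has roots, let
\[
\rho_K=\max\bigl\{|\lambda|\ \big|\ \Delta_K(\lambda)=0,\ |\lambda|\leq1\bigr\}.
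\]
(Roots are always taken in $\CC\setminus\{0\}$. They are symmetric under $\lambda\mapsto\lambda^{-1}$, so this set is nonempty.)

\begin{theorem}\label{thm:main}
Let $K\subset S^3$ be a knot such that $\Sigma_n(K)$ is an L-space for all sufficiently large even $n$. Then either $\Delta_K=1$ or $\Delta_K(\rho_K)=0$. In particular, $\Delta_K$ has no roots on the unit circle, and $\sigma_\omega(K)=0$ for all $\omega\in S^1$.
\end{theorem}

Issa-Turner observed that (P3) follows from (P2); see Corollary~\ref{cor:d}. We do not settle (P1) or (P4), although Theorem~\ref{thm:main} gives (P1) for knots of genus one and for alternating knots of genus two (Corollary~\ref{cor:low-degree}).

(All Floer groups in this paper have coefficients in $\FF_2$. An L-space over $\ZZ$ is an L-space over $\FF_2$, so the results about L-spaces hold with either meaning of the term.)

Theorem~\ref{thm:main} is a consequence of a quantitative statement. A set of positive integers has \emph{bounded gaps} if, for some $N$, it meets every run of $N$ consecutive positive integers.

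\begin{theorem}\label{thm:growth}
Let $K\subset S^3$ be a knot with $\Delta_K\neq1$ and $\Delta_K(\rho_K)\neq0$. Then there is a set $A$ with bounded gaps such that $\Sigma_{2n}(K)$ is not an L-space for any $n\in A$. If $\Delta_K$ does not vanish at any root of unity, then we can also arrange that
\[
e(\Sigma_{2n}(K))\geq c\,\kappa^n\qquad\text{for all }n\in A,
\]
for some constants $c>0$ and $\kappa>1$.
\end{theorem}

Along towers of double covers, L-spaces eventually stop altogether:

\begin{theorem}\label{thm:towers}
Let $K\subset S^3$ be a knot whose Alexander polynomial has a root on the unit circle which is not a root of unity. Then, for each $n\geq1$, only finitely many of the manifolds $\Sigma_{2^\ell n}(K)$, $\ell\geq0$, are L-spaces.
\end{theorem}

Although these statements are about ordinary Heegaard Floer homology, the proofs use Guth-Manolescu's real Heegaard Floer homology $\HFRa(Y,\tau)$, an invariant of a $3$-manifold with an involution~\cite{GM}. We regard $\Sigma_{2n}(K)$ as a branched double cover of $\Sigma_n(K)$, and apply the following inequality. In it, the Alexander polynomial is normalized so that $|\Delta_K(1)|=|H_1(X)|$, and $i=\sqrt{-1}$.

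\begin{theorem}\label{thm:inequality}
Let $K$ be a nullhomologous knot in a rational homology sphere $X$, and suppose that the branched double cover $Y=\Sigma_2(X,K)$ is a rational homology sphere. Then
\[
e(Y)\geq|\Delta_K(i)|-|\Delta_K(-1)|.
\]
\end{theorem}

For $X=S^3$, this follows by combining two earlier results: Hendricks's localization theorem, which bounds $\HFa$ below by $\HFRa$~\cite{Hendricks}, and Srivastava's theorem that the Euler characteristic of $\HFRa(\Sigma_2(K),\tau)$ is $\Delta_K(i)$~\cite[Proposition 1.6]{Srivastava}. (Li proved the monopole counterpart of the latter~\cite{Li}.) To reach the higher covers we need the Euler characteristic for arbitrary $X$. We also need to know that few $\SpinC$-structures contribute to it: at most $|\Delta_K(-1)|$, out of a total of $|\Delta_K(1)\Delta_K(-1)|$.

The idea behind our computation of the Euler characteristic comes from Lipshitz-Ozsv\'ath's real bordered Floer homology~\cite{LO}. They cut $(Y,\tau)$ into a thickened invariant surface and two halves exchanged by $\tau$. The real Floer complex is then obtained by pairing the ordinary invariant of \emph{one} half with a module that depends only on the surface and its involution. When the surface is the double of an orientable surface with connected boundary, they show that this module has a small model, in which each generator is a strands diagram on one side together with its mirror image on the other~\cite[Section 5.4]{LO}. We carry out the same plan at the level of homology classes, where it can be done directly in the symmetric product. The central piece becomes an explicit alternating form, and one half of $Y$ supplies the vectors on which to evaluate it.

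Here is the plan of the paper. Section~\ref{sec:diagrams} sets up the Heegaard diagrams, recalls what we need from real Floer theory, and counts the relevant $\SpinC$-structures. The central piece is computed in Section~\ref{sec:central}. In Section~\ref{sec:pairing} we pair it with a handlebody and deduce Theorem~\ref{thm:inequality}. Section~\ref{sec:cyclic} turns to cyclic covers, and proves Theorems~\ref{thm:growth} and~\ref{thm:main}. Theorem~\ref{thm:towers} and the corollaries mentioned above are in Section~\ref{sec:applications}. Section~\ref{sec:open} lists what remains open.

\section{Real Heegaard diagrams for branched covers}\label{sec:diagrams}

In Section~\ref{sec:seifert} we build a real Heegaard diagram from a Seifert surface, as in~\cite[Section 3.1]{GM}, and read off the classical invariants from it. In Section~\ref{sec:states} we discuss its real states and their $\SpinC$-structures.

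\subsection{Seifert surfaces and their diagrams}\label{sec:seifert}

Fix an oriented rational homology sphere $X$ and an oriented, nullhomologous knot $K\subset X$. Seifert surfaces are connected and oriented. Since $H_2(X)=0$, they all determine the same homomorphism $\pi_1(X\setminus K)\to\ZZ$. Let $\Sigma_n(X,K)$ be the corresponding $n$-fold cyclic branched cover. The \emph{Alexander polynomial} $\Delta_K(t)$ is the determinant of any square presentation matrix, over $\ZZ[t,t^{-1}]$, for the first homology of the infinite cyclic cover. It is defined up to multiplication by $\pm t^j$, so $|\Delta_K(\omega)|$ is well-defined for $\omega\in S^1$.

\begin{lemma}\label{lem:free}
The knot $K$ has a Seifert surface $F$ of positive genus such that cutting $X$ along $F$ gives a handlebody.
\end{lemma}
\begin{proof}
Cut $X$ along any Seifert surface $F'$ of positive genus. The result is a compact, connected $3$-manifold with connected boundary, so it contains finitely many disjoint, properly embedded arcs whose exterior is a handlebody. After an isotopy, all the endpoints of these arcs lie on the positive side of $F'$. Let $F$ be obtained from $F'$ by adding a tube along each arc. Cutting $X$ along $F$ gives the exterior of the arcs with a $1$-handle attached for each tube.
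\end{proof}

Fix such a surface $F$. Let $k$ be its genus, let $g=2k$, and let $U$ be the handlebody. Its boundary
\[
S=F_+\cup_C F_-
\]
has genus $g$, and consists of two copies of $F$ meeting along a copy $C$ of $K$. Let $\tau\colon S\to S$ be the orientation-reversing involution which exchanges $F_+$ and $F_-$ by the identity map; its fixed set is $C$. The manifold $Y=\Sigma_2(X,K)$ consists of two copies of $U$ glued by $\tau$. The deck transformation exchanges the two copies and extends $\tau$, so we also denote it by $\tau$.

Choose oriented attaching circles $\alpha_1,\dots,\alpha_g\subset S$ for $U$, and set $\beta_j=\tau(\alpha_j)$. After a small perturbation, the $\alpha$-circles are transverse to $C$ and to the $\beta$-circles. Choose a basepoint $z\in C$ away from the circles. These data form a real Heegaard diagram for $(Y,\tau)$.

Let $H=H_1(F)$, with its intersection form $\langle\cdot,\cdot\rangle$. Fix a symplectic basis of $H$ represented by simple closed curves, and let $J$ be the matrix of the form. We have
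\[
H_1(S)=H_1(F_+)\oplus H_1(F_-)=H\oplus H,\qquad \tau_*(a,b)=(b,a).
\]
Write $[\alpha_j]=(p_j,q_j)$, and let $P$ and $Q$ be the $g\times g$ matrices with columns $p_j$ and $q_j$.

\begin{lemma}\label{lem:classical}
With notation as above:
\begin{enumerate}
\item $P^TJP=Q^TJQ$.
\item $\Delta_K(t)=\det(P+tQ)$.
\item For $n\geq1$, the order of $H_1(\Sigma_n(X,K))$ is $\prod_{\omega^n=1}|\Delta_K(\omega)|$, where the order of an infinite group is taken to be $0$.
\end{enumerate}
\end{lemma}
For $X=S^3$, the last statement is Fox's formula.
\begin{proof}
An orientation of $S$ restricts to opposite orientations on the two copies of $F$. So, up to an overall sign, $\alpha_j\cdot\alpha_l=\langle p_j,p_l\rangle-\langle q_j,q_l\rangle$. The $\alpha$-circles are disjoint, which gives the first statement.

The infinite cyclic cover is a chain of copies $t^jU$, $j\in\ZZ$, with $F_-\subset t^jU$ glued to $F_+\subset t^{j+1}U$ away from a neighborhood of $C$. By the Mayer-Vietoris sequence, its first homology is the quotient of $H_1(U)\otimes\ZZ[t,t^{-1}]$ by the relations $(0,b)=t(b,0)$. The group $H_1(U)$ is the quotient of $H\oplus H$ by the classes $(p_j,q_j)$. Eliminating the second copy of $H$ leaves the presentation matrix $P+tQ$.

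The preimage of $F$ in $\Sigma_n(X,K)$ consists of $n$ copies of $F$ with a common boundary. The boundary is nullhomologous in each copy, so the first homology of this preimage is $H\otimes\ZZ[t]/(t^n-1)$. The manifold is obtained from it by attaching $n$ copies of $U$, each of which contributes $g$ two-cells and one three-cell. Hence $H_1(\Sigma_n(X,K))$ is the cokernel of $P+tQ$ on $H\otimes\ZZ[t]/(t^n-1)$. Diagonalizing the action of $t$ over $\CC$, the determinant of this map is $\prod_{\omega^n=1}\det(P+\omega Q)$.
\end{proof}

\subsection{States and \texorpdfstring{$\SpinC$}{spin-c}-structures}\label{sec:states}

From now until the end of Section~\ref{sec:pairing}, assume that $Y$ is a rational homology sphere. By Lemma~\ref{lem:classical}, this means that $\Delta_K(-1)\neq0$. The diagram is then automatically admissible.

Choose a complex structure on $S$ for which $\tau$ is anti-holomorphic. Then $\tau$ induces an anti-holomorphic involution $R$ of
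\[
M=\Sym^g(S\setminus\{z\}),
\]
exchanging the tori $\TT_\alpha$ and $\TT_\beta$. We write points of symmetric products as divisors. The \emph{real locus} $M^R$, that is, the set of $\tau$-invariant divisors, is a properly embedded submanifold of real dimension $g$. A \emph{real state} is a point of
\[
\TT_\alpha\cap M^R=(\TT_\alpha\cap\TT_\beta)^R.
\]
The complex $\CFRa(Y,\tau)$ is the Lagrangian Floer complex of $\TT_\alpha$ and $M^R$ in $M$, and is generated by the real states~\cite{GM} (see also~\cite[Section 2]{Hendricks}).

We need two facts about it. First, if $M^R$ is orientable, then the signs of the intersection points give a $\ZZ/2$-grading on $\CFRa(Y,\tau)$, whose Euler characteristic is the intersection number of the two Lagrangians~\cite[Section 2.5]{GM}. In that case,
\begin{equation}\label{eq:euler-bound}
\dim\HFRa(Y,\tau)\geq|\TT_\alpha\cdot M^R|.
\end{equation}
Second, the differential preserves the ordinary $\SpinC$-structure $\spinc_z(\x)$ of a real state $\x$. Let $\HFRa(Y,\tau,\spinc)$ be the homology of the summand spanned by the real states with $\spinc_z(\x)=\spinc$. Equivalently, it is the sum of the real Floer groups over all real $\SpinC$-structures with underlying $\SpinC$-structure $\spinc$.

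\begin{theorem}[{Hendricks~\cite[Theorem 1.2]{Hendricks}}]\label{thm:hendricks}
For every $\SpinC$-structure $\spinc$ on $Y$,
\[
\dim\HFa(Y,\spinc)\geq\dim\HFRa(Y,\tau,\spinc).
\]
\end{theorem}

Let $\mathcal R$ be the set of $\SpinC$-structures on $Y$ represented by real states.

\begin{lemma}\label{lem:few}
The set $\mathcal R$ has at most $|\Delta_K(-1)|$ elements.
\end{lemma}
\begin{proof}
Given real states $\x$ and $\y$, choose a $1$-chain $\xi$ in the $\alpha$-circles with $\partial\xi=\y-\x$. Both states are $\tau$-invariant, so $\tau(\xi)$ is a $1$-chain in the $\beta$-circles with the same boundary. The difference of $\spinc_z(\x)$ and $\spinc_z(\y)$ is Poincar\'e dual, up to sign, to the image in $H_1(Y)$ of the cycle $\xi-\tau(\xi)$~\cite[Section 2.6]{OS1}.

The class of this cycle in $H_1(S)$ is negated by $\tau_*$, so it has the form $(v,-v)$. Thus, it suffices to bound the image of the homomorphism $H\to H_1(Y)$ given by $v\mapsto[(v,-v)]$. This homomorphism sends $p_j-q_j$ to $[\alpha_j]-[\beta_j]=0$. So, it factors through the cokernel of $P-Q$, which has order $|\Delta_K(-1)|$.
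\end{proof}

\section{The central piece}\label{sec:central}

The real locus depends only on $(S,\tau,z)$, and not on the handlebody $U$. It plays the role of the module that Lipshitz-Ozsv\'ath associate to a thickened real surface. We find a small model for it in Section~\ref{sec:small}, and use the model to compute its homology class in Section~\ref{sec:class}.

\subsection{A small model for the real locus}\label{sec:small}

Let $M_+=\Sym^k(F_+\setminus C)$, a connected complex manifold. The map
\begin{equation}\label{eq:chart}
M_+\times M_+\to M,\qquad (D,E)\mapsto D+\tau(E)
\end{equation}
is a diffeomorphism onto an open subset, and the preimage of $M^R$ is the diagonal. So, $D\mapsto D+\tau(D)$ identifies $M_+$ with an open subset of $M^R$. The next lemma says that this subset carries all of the topology of $M^R$; compare the small model in~\cite[Section 5.4]{LO}. The orientability of $M^R$ was proved earlier by Srivastava~\cite{Srivastava}.

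\begin{lemma}\label{lem:small}
The open embedding $M_+\to M^R$ is a homotopy equivalence. In particular, $M^R$ is connected and orientable.
\end{lemma}
\begin{proof}
Write $F_+^*=F_+\setminus\{z\}$ and $C^*=C\setminus\{z\}$. Choose a point $c\in C^*$ and a wedge of circles $\Gamma\subset F_+^*$, meeting $C$ only in its vertex $c$, which is a strong deformation retract of $F_+^*$. The open arc $C^*$ contracts to $c$, keeping $c$ fixed. Extend this contraction by the constant homotopy on $\Gamma$, and then over $F_+^*$ by the homotopy extension property. Follow it by the deformation retraction to $\Gamma$. The result is a strong deformation retraction of $F_+^*$ onto $\Gamma$ during which $C^*$ stays inside $C^*$.

We can therefore double it, to get a $\tau$-equivariant strong deformation retraction of $S\setminus\{z\}$ onto $\Gamma\cup\tau(\Gamma)$. This induces a deformation retraction of $M^R$ onto the space of $\tau$-invariant divisors of degree $g$ supported on $\Gamma\cup\tau(\Gamma)$. Since $g$ is even and $c$ is the only fixed point in this graph, such a divisor has even multiplicity at $c$. Hence it equals $D+\tau(D)$ for a unique $D\in\Sym^k(\Gamma)$. As $\Sym^k(\Gamma)$ is compact, this bijection is a homeomorphism.

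Consider the map $\Sym^k(F_+^*)\to M^R$, $D\mapsto D+\tau(D)$. We have shown that its restriction to $\Sym^k(\Gamma)$ is a homotopy equivalence. The inclusions of $\Gamma$ and of $F_+\setminus C$ into $F_+^*$ are homotopy equivalences, and so induce homotopy equivalences of symmetric products. Thus, the restriction to $M_+$ is also a homotopy equivalence. Finally, $w_1(M^R)$ restricts to $w_1(M_+)=0$, so it vanishes.
\end{proof}

\subsection{The homology class of the real locus}\label{sec:class}

Orient $M^R$. Given oriented closed curves $\gamma_1,\dots,\gamma_g$ in $S\setminus\{z\}$, not necessarily disjoint, let $\TT_\gamma$ denote the cycle $\gamma_1\times\dots\times\gamma_g\to M$. Define a skew-symmetric form $B$ on $H_1(S)=H\oplus H$ by
\[
B\bigl((a,b),(a',b')\bigr)=\langle a,b'\rangle+\langle b,a'\rangle.
\]

\begin{proposition}\label{prop:class}
There is a sign $\varepsilon$, independent of the curves, such that
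\begin{equation}\label{eq:class}
\TT_\gamma\cdot M^R=\varepsilon\Pf\bigl(B([\gamma_j],[\gamma_l])\bigr)_{j,l=1}^g.
\end{equation}
\end{proposition}
\begin{proof}
Since $M^R$ is properly embedded and co-oriented, it is dual to a class in $H^g(M;\ZZ)$. The left side of Formula~\eqref{eq:class} is the value of this class on the image of the cross product $[\gamma_1]\times\dots\times[\gamma_g]$ under the quotient map $(S\setminus\{z\})^g\to M$. So, it is multilinear in the classes $[\gamma_j]\in H_1(S\setminus\{z\})=H\oplus H$. It is alternating, because the quotient map is invariant under permutations and the classes have odd degree. The right side is also an alternating multilinear form, namely $\varepsilon B^k/k!$.

Hence it is enough to compare the two sides on basis elements of $H\oplus H$. That is, we may assume the curves are
\[
\gamma_1,\dots,\gamma_m,\ \tau(\delta_1),\dots,\tau(\delta_{g-m}),
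\]
where the $\gamma_j$ and $\delta_l$ are simple closed curves in the interior of $F_+$, meeting transversely and without triple points.

Suppose first that $m\neq k$. A $\tau$-invariant divisor which avoids $C$ has degree $k$ on each side of $C$, so the torus misses $M^R$. The Pfaffian vanishes as well: $B$ is zero on each summand of $H\oplus H$, so the matrix has a square block of zeros of size greater than $k$.

Now suppose that $m=k$, and let $W$ be the $k\times k$ matrix with entries $\langle\gamma_j,\delta_l\rangle$. The torus lies in the open set~\eqref{eq:chart}, where it is the product of the cycles $T=\gamma_1\times\dots\times\gamma_k$ and $T'=\delta_1\times\dots\times\delta_k$ in $M_+$. Since $M_+$ is connected, the orientations of $M$ and $M^R$ agree, up to fixed signs, with the usual orientations of $M_+\times M_+$ and its diagonal. So, up to a fixed sign, the left side of Formula~\eqref{eq:class} is the intersection number $T\cdot T'$ in $M_+$.

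An intersection of $T$ and $T'$ consists of a permutation $\pi$ and a point of $\gamma_j\cap\delta_{\pi(j)}$ for each $j$. These $k$ points are distinct, since there are no triple points. So, the intersection is transverse, and its sign is $(-1)^{k(k-1)/2}\operatorname{sgn}(\pi)$ times the product of the $k$ local signs. Summing gives $T\cdot T'=(-1)^{k(k-1)/2}\det W$. On the other hand, the Pfaffian in Formula~\eqref{eq:class} is
\[
\Pf\begin{bmatrix}0&W\\-W^T&0\end{bmatrix}=(-1)^{k(k-1)/2}\det W.
\]
Thus, the two sides agree up to a sign which does not depend on the curves.
\end{proof}

\section{Pairing with a handlebody}\label{sec:pairing}

We now bring back the handlebody $U$, which enters only through the matrices $P$ and $Q$.

\begin{proposition}\label{prop:euler}
We have $|\TT_\alpha\cdot M^R|=|\Delta_K(i)|$.
\end{proposition}
\begin{proof}
The matrix with entries $B([\alpha_j],[\alpha_l])$ is $B_\alpha=P^TJQ+Q^TJP$. By the first part of Lemma~\ref{lem:classical},
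\[
(P+iQ)^TJ(P+iQ)=P^TJP-Q^TJQ+iB_\alpha=iB_\alpha.
\]
Take determinants. Since $\det J=1$, the second part of that lemma gives
\[
|\Delta_K(i)|^2=|\det B_\alpha|=|\Pf B_\alpha|^2.
\]
Now apply Proposition~\ref{prop:class}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inequality}]
For each $\SpinC$-structure $\spinc$ on a rational homology sphere, $\HFa(Y,\spinc)$ has Euler characteristic $\pm1$, and so is nonzero~\cite[Section 5]{OS2}. Using this for $\spinc\notin\mathcal R$ and Theorem~\ref{thm:hendricks} for $\spinc\in\mathcal R$, we obtain
\begin{align*}
e(Y)=\sum_{\spinc}\bigl(\dim\HFa(Y,\spinc)-1\bigr)
&\geq\sum_{\spinc\in\mathcal R}\bigl(\dim\HFRa(Y,\tau,\spinc)-1\bigr)\\
&=\dim\HFRa(Y,\tau)-|\mathcal R|.
\end{align*}
By Lemma~\ref{lem:small}, Formula~\eqref{eq:euler-bound} applies, so Proposition~\ref{prop:euler} gives $\dim\HFRa(Y,\tau)\geq|\Delta_K(i)|$. By Lemma~\ref{lem:few}, $|\mathcal R|\leq|\Delta_K(-1)|$.
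\end{proof}

\begin{example}
The knot $10_{145}$ has Alexander polynomial $t^2+t-3+t^{-1}+t^{-2}$, with $|\Delta_K(-1)|=3$ and $|\Delta_K(i)|=5$. So, Theorem~\ref{thm:inequality} gives $\dim\HFa(\Sigma_2(K))\geq5$. The table in~\cite[Section 8.1]{LO} shows that equality holds.
\end{example}

\section{Cyclic branched covers of even degree}\label{sec:cyclic}

For the rest of the paper, $K$ is a knot in $S^3$. In Section~\ref{sec:numerical} we rewrite Theorem~\ref{thm:inequality} for the cover $\Sigma_{2n}(K)\to\Sigma_n(K)$ in terms of the roots of $\Delta_K$. Sections~\ref{sec:on} and~\ref{sec:off} find values of $n$ for which the resulting bound is positive, and Section~\ref{sec:proofs} assembles the proofs of Theorems~\ref{thm:growth} and~\ref{thm:main}.

\subsection{A numerical obstruction}\label{sec:numerical}

Define
\[
r_n=\prod_{\omega^n=1}|\Delta_K(\omega)|,\qquad h_n=\prod_{\omega^n=-1}|\Delta_K(\omega)|.
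\]
Then $r_{2n}=r_nh_n$, and $r_n$ is the order of $H_1(\Sigma_n(K))$.

\begin{proposition}\label{prop:numerical}
If $r_{2n}\neq0$, then
\[
e(\Sigma_{2n}(K))\geq\sqrt{h_{2n}}-h_n.
\]
In particular, if $\Sigma_{2n}(K)$ is an L-space, then $h_{2n}\leq h_n^2$ or, equivalently, $r_n^2\,r_{4n}\leq r_{2n}^3$.
\end{proposition}
\begin{proof}
Since $r_{2n}\neq0$, also $r_n\neq0$, so $X=\Sigma_n(K)$ is a rational homology sphere. The preimage $K'\subset X$ of $K$ bounds a lift of a Seifert surface $F$. Cutting $X$ along this lift gives a chain of $n$ copies of the exterior of $F$. Hence $\Sigma_m(X,K')=\Sigma_{mn}(K)$ for all $m$. Applying the third part of Lemma~\ref{lem:classical} to $K'$, with $m=1,2,4$, gives
\[
r_n=|\Delta_{K'}(1)|,\qquad r_{2n}=r_n|\Delta_{K'}(-1)|,\qquad r_{4n}=r_{2n}|\Delta_{K'}(i)|^2.
\]
So, $|\Delta_{K'}(-1)|=h_n$ and $|\Delta_{K'}(i)|=\sqrt{h_{2n}}$, and the result is Theorem~\ref{thm:inequality} for $(X,K')$.
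\end{proof}

Let $a$ be the leading coefficient of $\Delta_K$. List its roots on the unit circle as $\zeta_1,\dots,\zeta_m$, and its roots inside the circle as $\eta_1,\dots,\eta_{m'}$, with multiplicity. The remaining roots are the $\eta_j^{-1}$, so the Mahler measure of $\Delta_K$ is
\[
\mu=|a|\prod_{j=1}^{m'}|\eta_j|^{-1}.
\]
Factoring $\Delta_K$ in the definitions of $r_n$ and $h_n$ gives
\begin{align}
r_n&=\mu^n\prod_{j=1}^m|1-\zeta_j^n|\prod_{j=1}^{m'}|1-\eta_j^n|^2,\label{eq:r}\\
h_n&=\mu^n\prod_{j=1}^m|1+\zeta_j^n|\prod_{j=1}^{m'}|1+\eta_j^n|^2.\label{eq:h}
\end{align}
The two terms of $\sqrt{h_{2n}}-h_n$ share the factor $\mu^n$, so the sign of their difference is decided by the oscillation of the other factors. We control this using a standard recurrence property.

\begin{lemma}\label{lem:recurrence}
Let $\xi$ be an element of a compact torus, let $G$ be the closure of the subgroup it generates, and let $O\subset G$ be open and nonempty. For any $n_0\geq1$, the set of $n\geq n_0$ with $\xi^n\in O$ has bounded gaps.
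\end{lemma}
\begin{proof}
The open sets $\xi^{-j}O$, $j\in\ZZ$, cover $G$. By compactness, so do those with $|j|\leq N$, for some $N$. Thus, for every $n$ there is a $j$ with $|j|\leq N$ and $\xi^{n+j}\in O$.
\end{proof}

\subsection{Roots on the unit circle}\label{sec:on}

\begin{proposition}\label{prop:on}
Suppose that $m\geq1$ and that no $\zeta_j$ is a root of unity. Then $\mu>1$, and there are a constant $c>0$ and a set $A$ with bounded gaps such that $e(\Sigma_{2n}(K))\geq c\mu^n$ for all $n\in A$.
\end{proposition}
\begin{proof}
By Kronecker's theorem, the nonzero roots of an integer polynomial of Mahler measure $1$ are roots of unity. So, $\mu>1$. Note also that every $r_n$ is nonzero.

Let $G\subset(S^1)^m$ be the closure of the group generated by $\zeta=(\zeta_1,\dots,\zeta_m)$, and define a continuous function on $G$ by
\[
f(w)=\prod_{j=1}^m|1+w_j|.
\]
We claim that there is a $w\in G$ with $f(w)=0$ and $f(w^2)>0$.

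The identity component of $G$ is a torus of finite index in $G$. Since $\zeta_1$ has infinite order, the first coordinate is a nontrivial character of this torus. So, there is a continuous homomorphism $\phi\colon S^1\to G$ whose first coordinate is $u\mapsto u^q$, with $q\neq0$. Write $q=2^bq'$ with $q'$ odd, let $u$ be a root of unity of order exactly $2^{b+1}$, and set $v=\phi(u)$. Then $v_1=-1$, so $f(v)=0$. On the other hand, the sequence $v,v^2,v^4,\dots$ is eventually constant at the identity, where $f=2^m$. Take $w$ to be the last term of this sequence at which $f$ vanishes. This proves the claim.

By continuity, there are a $c>0$ and an open neighborhood $O$ of $w$ such that $\sqrt{f(y^2)}-f(y)>2c$ for $y\in O$. Since $f$ is bounded and $\eta_j^n\to0$, Formula~\eqref{eq:h} gives
\[
\mu^{-n}\bigl(\sqrt{h_{2n}}-h_n\bigr)=\sqrt{f(\zeta^{2n})}-f(\zeta^n)+o(1).
\]
This exceeds $c$ whenever $n$ is large and $\zeta^n\in O$. Now apply Proposition~\ref{prop:numerical} and Lemma~\ref{lem:recurrence}.
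\end{proof}

\begin{example}
Suppose $\Delta_K=at+(1-2a)+at^{-1}$ with $a\geq2$. The roots are $e^{\pm i\theta}$, where $\cos\theta=1-1/(2a)$. They are not algebraic integers, so $\theta/\pi$ is irrational. We have
\[
h_n=2a^n(1+\cos n\theta),\qquad \sqrt{h_{2n}}=2a^n|\cos n\theta|.
\]
So, $\Sigma_{2n}(K)$ is not an L-space whenever $\cos n\theta<-1/2$. By equidistribution, the set of these $n$ has density $1/3$.
\end{example}

\subsection{Roots off the unit circle}\label{sec:off}

When there are no roots on the circle, $\sqrt{h_{2n}}/h_n$ tends to $1$, and we have to look at the next term.

\begin{proposition}\label{prop:off}
Suppose that $m=0$, that $m'\geq1$, and that $\rho=\rho_K$ is not a root of $\Delta_K$. Then $\mu\rho>1$, and there are a constant $c>0$ and a set $A$ with bounded gaps such that $e(\Sigma_{2n}(K))\geq c(\mu\rho)^n$ for all $n\in A$.
\end{proposition}
\begin{proof}
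From the definition of $\mu$, we have $\mu\rho\geq1$, with equality only if $|a|=m'=1$. In that case, since $\Delta_K(1)=\pm1$, the polynomial is $t^2-t+1$ or $t^2-3t+1$, up to units. The first has roots on the unit circle and the second has positive roots, so both are excluded.

Number the roots so that $\eta_1,\dots,\eta_b$ are the ones of modulus $\rho$, and let $\xi=(\eta_1/\rho,\dots,\eta_b/\rho)$. Let $G\subset(S^1)^b$ be the closure of the group generated by $\xi$, and consider the function $s(w)=\sum_j\Real(w_j)$ on $G$. By hypothesis, no coordinate of $\xi$ equals $1$. So, each coordinate is a nontrivial character of $G$, and $s$ has integral zero with respect to Haar measure. As $s$ is continuous and is positive at the identity, there are a $c>0$ and a nonempty open set $O\subset G$ on which $s<-c$.

Expanding Formula~\eqref{eq:h},
\[
\mu^{-n}h_n=1+2\rho^ns(\xi^n)+o(\rho^n),\qquad \mu^{-n}\sqrt{h_{2n}}=1+o(\rho^{n}).
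\]
Thus, $\sqrt{h_{2n}}-h_n\geq c(\mu\rho)^n$ whenever $n$ is large and $\xi^n\in O$. Every $r_n$ is nonzero, so Proposition~\ref{prop:numerical} and Lemma~\ref{lem:recurrence} finish the proof.
\end{proof}

\begin{example}
The alternating knot $8_{17}$ has $\Delta_K(t)=-p(t+t^{-1})$, where $p(x)=x^3-4x^2+5x-3$. The polynomial $p$ is negative on $[-2,2]$, so $\Delta_K$ has no roots on the unit circle and all the signatures of $K$ vanish. We have
\[
r_2=|p(-2)|=37,\qquad h_2=p(0)^2=9,\qquad \sqrt{h_4}=|p(\sqrt2)\,p(-\sqrt2)|=23.
\]
So, $H_1(\Sigma_4(K))$ has order $333$, while $\dim\HFa(\Sigma_4(K))\geq347$.
\end{example}

\subsection{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
If $\Delta_K$ vanishes at a root of unity of order $q$, then $r_{2n}=0$ for every multiple $n$ of $q$. These covers are not rational homology spheres, and so are not L-spaces. Otherwise, apply Proposition~\ref{prop:on} if $\rho_K=1$, and Proposition~\ref{prop:off} if $\rho_K<1$.
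\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A set with bounded gaps is infinite, so Theorem~\ref{thm:growth} implies that $\Delta_K=1$ or $\Delta_K(\rho_K)=0$. If $\Delta_K$ had a root on the unit circle, then $\rho_K$ would be $1$; but $\Delta_K(1)=\pm1$. Finally, the function $\omega\mapsto\sigma_\omega(K)$ vanishes near $\omega=1$, and is locally constant away from the roots of $\Delta_K$. So, it is identically zero.
\end{proof}

\section{Further applications}\label{sec:applications}

\subsection{Towers of double covers}

The proof of Theorem~\ref{thm:towers} uses two more results from the literature. The first is due to Hendricks-Lidman-Lipshitz: if the branched double cover of a nullhomologous knot in a closed $3$-manifold $X$ is an L-space, then so is $X$~\cite[Corollary 1.2]{HLL}. In particular, if $\Sigma_{2N}(K)$ is an L-space, then so is $\Sigma_N(K)$. The second is the growth rate of the homology of cyclic covers, due to Riley and Gonz\'alez-Acu\~na-Short~\cite{Riley,GAS} (see also~\cite{SW}):
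\begin{equation}\label{eq:mahler}
\frac{\log r_N}{N}\to\log\mu\qquad\text{as $N\to\infty$ through integers with $r_N\neq0$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:towers}]
Number the roots so that $\zeta_1$ is not a root of unity, and write $N_\ell=2^\ell n$. Suppose that infinitely many of the $\Sigma_{N_\ell}(K)$ are L-spaces. By Hendricks-Lidman-Lipshitz's theorem, all of them are. In particular, $r_{N_\ell}\neq0$ for all $\ell$. Set
\[
v_\ell=\log\bigl(r_{N_\ell}/\mu^{N_\ell}\bigr),\qquad u_\ell=v_{\ell+1}-v_\ell=\log\bigl(h_{N_\ell}/\mu^{N_\ell}\bigr).
\]

We first show that $v_\ell$ converges. By Proposition~\ref{prop:numerical}, $u_{\ell+1}\leq2u_\ell$, so the sequence $2^{-\ell}u_\ell$ is non-increasing. By Formula~\eqref{eq:mahler}, it tends to $0$. Hence $u_\ell\geq0$, and $v_\ell$ is non-decreasing. Formula~\eqref{eq:r} shows that $v_\ell$ is bounded above, so it has a finite limit $v$.

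Let $\Omega\subset(S^1)^m$ be the set of subsequential limits of $(\zeta_1^{N_\ell},\dots,\zeta_m^{N_\ell})$. Squaring maps $\Omega$ into itself. Consider the Laurent polynomial
\[
\Phi(w)=\prod_{j=1}^m(2-w_j-w_j^{-1}),
\]
which equals $\prod_j|1-w_j|^2$ on $(S^1)^m$. By Formula~\eqref{eq:r}, $\Phi$ takes the constant value $\exp(2v)\neq0$ on $\Omega$.

Let $Z$ be the Zariski closure of $\Omega$ in $(\CC\setminus\{0\})^m$. Squaring maps $Z$ into itself, and $\Phi=\exp(2v)$ on $Z$. So, no point of $Z$ has first coordinate $1$. By repeated squaring, no point of $Z$ has as its first coordinate a root of unity whose order is a power of $2$. By Chevalley's theorem, the image of $Z$ under the first coordinate is constructible, and so is finite or cofinite. We have just seen that it omits infinitely many points, so it is finite.

By compactness, every subsequential limit of $\zeta_1^{N_\ell}$ is the first coordinate of a point of $\Omega$. So, these limits form a finite subset of $S^1$. It is closed under squaring, and hence consists of roots of unity. If $q$ is a common multiple of their orders, then $\zeta_1^{qN_\ell}\to1$. Each term of this sequence is the square of the previous one, and squaring doubles small angles. So, the sequence is eventually equal to $1$, which contradicts the choice of $\zeta_1$.
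\end{proof}

\subsection{Correction terms and concordance}

\begin{corollary}\label{cor:d}
If $\Sigma_n(K)$ is an L-space for all $n\geq2$, then $d(\Sigma_n(K),\spinc_n)=0$ for all $n\geq2$.
\end{corollary}
\begin{proof}
This deduction is Issa-Turner's~\cite[Section 1]{IT}. Lin-Ruberman-Saveliev express the Lefschetz number of the deck transformation on the reduced monopole Floer homology of a rational homology sphere $\Sigma_n(K)$ in terms of its Fr\o yshov invariant and the signatures of $K$~\cite{LRS}. For an L-space the Lefschetz number is zero, and their formula becomes
\[
|d(\Sigma_n(K),\spinc_n)|=\frac14\Bigl|\sum_{\omega^n=1}\sigma_\omega(K)\Bigr|.
\]
The right side vanishes by Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}
If $\Sigma_n(K)$ is an L-space for all sufficiently large even $n$, then the order of $K$ in the algebraic concordance group divides $4$. So, a knot of infinite algebraic concordance order is not concordant, even topologically, to a knot with only L-space branched covers.
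\end{corollary}
\begin{proof}
Levine showed that a class with vanishing signature function has order dividing $4$~\cite{Levine}. So, this follows from Theorem~\ref{thm:main}.
\end{proof}

\subsection{Knots of small genus}

\begin{corollary}\label{cor:low-degree}
Suppose that $\Sigma_n(K)$ is an L-space for all sufficiently large even $n$. If $K$ has genus at most two, then all roots of $\Delta_K$ are real. If $K$ has genus one, or is alternating of genus two, then they are also positive.
\end{corollary}
\begin{proof}
We may assume that $\Delta_K\neq1$. By Theorem~\ref{thm:main}, there are no roots on the unit circle, and $\rho_K$ is one of the roots inside it. The number of roots inside the circle is at most the genus. If there is a second one, then it is real, since non-real roots come in conjugate pairs. For an alternating knot, the coefficients of $\Delta_K$ alternate in sign~\cite{Crowell}, so there are no negative roots.
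\end{proof}

\section{Loose ends}\label{sec:open}

We have used only the Euler characteristic of real Floer homology, and only one involution on each cover. Here are some things this leaves undecided.

\begin{enumerate}
\item Property (P1) is open in general, and does not follow from Proposition~\ref{prop:numerical}. For instance, the polynomial $-t^2-3t+9-3t^{-1}-t^{-2}$ has two negative roots, but satisfies $h_{2n}\leq h_n^2$ for all $n$.
\item Property (P4) is also open. Clay-Rolfsen showed that the Alexander polynomial of a nontrivial fibered knot with bi-orderable group has a positive real root~\cite{CR}. By Theorem~\ref{thm:main}, a nontrivial fibered knot with only L-space branched covers passes this test.
\item If $\Delta_K$ has a root on the unit circle, is $\Sigma_n(K)$ an L-space for only finitely many $n$? Our argument says nothing about odd $n$, where the deck group contains no involution. It also misses some even $n$. For the trefoil, $h_n$ has period $6$, so Proposition~\ref{prop:numerical} gives the same bound for $\Sigma_{14}(K)$ as for the lens space $\Sigma_2(K)$. The full modules of~\cite{LO} may see more than their Euler characteristics do.
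\item Is there a nontrivial knot with $\Delta_K=1$ all of whose cyclic branched covers are L-spaces?
\end{enumerate}

\end{document}
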